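\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\definition}{\medskip\noindent\textbf{Definition.} }
\newcommand{\remark}{\medskip\noindent\textbf{Remark.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Commutation relations\\ arising from directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gu\c t\u a and Maassen associated creation and annihilation operators to
weighted species of structures. Their main application is that
$[a_i,a_j^*]=\delta_{ij}f(N)$, with $N$ the number operator, can be realized
in this way for every entire function $f$ with nonnegative Taylor
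coefficients. We give a short and complete proof. The structures are
directed graphs, and a particle is created by adding a vertex with arrows to
a set of old vertices. The commutator is the total squared weight of these
sets. Polynomials and power series are treated at once, and the argument only
needs the finite differences of $f$ at zero to be nonnegative.
\end{abstract}

\section{Introduction}

The commutator of a bosonic annihilator with a creator does not depend on how
many particles are present. One may deform it by allowing such a dependence:
\begin{equation}\label{eq.rel}
a_ia_j^*-a_j^*a_i=\delta_{ij}f(N),\qquad Na_j^*-a_j^*N=a_j^*.
\end{equation}
Together with a vacuum vector, relations of this kind determine a Hermitian
form on the many particle states, and the difficulty is to show that this
form is positive. For the $q$-commutation relations this was done by
Bo\.zejko and Speicher \cite{BS}. The case $f(N)=t^N$, $t\geq1$, of
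(\ref{eq.rel}) is a rescaling of theirs and is studied in \cite{Boz,Bli}.

\noindent
In the approach of Gu\c t\u a and Maassen \cite{GM} positivity is automatic.
The Hilbert space is built from one of Joyal's species of structures
\cite{Joy}, and the task is to find a species and a weight with the right
commutator. Theorem 5.1 of \cite{GM} realizes (\ref{eq.rel}) for polynomials
with positive coefficients. The remark following it, and the abstract, state
the same for power series with infinite radius of convergence.

\noindent
The argument in \cite{GM} goes through general formulas for $aa^*$ and
$a^*a$, a model on rooted trees for $f(x)=x$, two modifications of this model
for $x+c$ and $x^2+c$, and a lemma on cartesian products of species. It ends
by splitting $f$ into factors of these two types. This last step is not
always possible, as $x^2+x+1$ shows, and the extension to power series is
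not proved there. (We refer throughout to the arXiv version.)

\noindent
Our proof rests on writing $f$ as a sum over subsets:
\[
f(|U|)=\sum_{S\subseteq U}\gamma_{|S|},\qquad \gamma_k\geq0.
\]
To create a particle, add a vertex to a directed graph on $U$ and send arrows
from it to a set $S\subseteq U$, with amplitude $\sqrt{\gamma_{|S|}}$. To
annihilate one, delete a vertex at which no arrow ends. Adding a vertex
commutes with deleting a different one. What remains in the commutator is
adding and deleting the same vertex, and this contributes $f(|U|)$. No
factorization, product of species or passage to the limit is needed.

\noindent
The ingredients have precedents. The cancellation just described underlies
the tree model \cite[Theorem 4.1]{GM}, and we carry it out as Hoffman
\cite[Proposition 2.2]{Hof} does for growing and pruning rooted trees.
Directed graphs which grow by a vertex with outgoing arrows are used in
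\cite[Theorem 4.2]{GM}, with another weight, for the $q$-commutation
relations. Letting a new point choose a set of old ones with a weight
depending on its size is the rule of the sequential growth models of Rideout
and Sorkin \cite{RS}. Our contribution is the observation that this rule
yields (\ref{eq.rel}) for the whole class of functions in one computation.

\noindent
Section \ref{sec.fock} recalls the definitions of \cite{GM}; none of the
results of that paper is used. Section \ref{sec.graphs} describes the species
and its operators, and Section \ref{sec.comm} contains the theorem.

\section{Combinatorial Fock Spaces}\label{sec.fock}

We identify $n\in\N$ with $\{0,\dots,n-1\}$. By $U+\{*\}$ we mean the set $U$
with one new point; for $U=n$ the new point is $n$. Inner products are
antilinear in the first variable.

\definition
A \textit{species} $F$ assigns to each finite set $U$ a finite set $F[U]$ of
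\textit{structures}, and to each bijection $U\to V$, functorially, a
relabelling map $F[U]\to F[V]$. A \textit{weight} is a bounded complex
function $\om(s,t)$ of $s\in F[U]$ and $t\in F[U+\{*\}]$ which is invariant
under relabelling of $U$.

\definition
Let $\K$ be a Hilbert space. The \textit{symmetric Hilbert space} $\G_F(\K)$
is the orthogonal sum of its \textit{levels}. Level $n$ consists of the maps
$\varphi:F[n]\to\K^{\otimes n}$ which intertwine the actions of the
permutations of $n$, with $\|\varphi\|^2=\frac1{n!}\sum_s\|\varphi(s)\|^2$.
The \textit{number operator} $N$ is multiplication by $n$ on level $n$. For
$h\in\K$ the \textit{annihilation operator} $a(h)$ vanishes on level $0$ and
maps level $n+1$ to level $n$ by
\[
(a(h)\varphi)(s)=\sum_{t\in F[n+1]}\om(s,t)\,\mathrm{inp}(h,\varphi(t)),
\]
where $\mathrm{inp}(h,\xi\otimes k)=\langle h,k\rangle\,\xi$ for
$\xi\in\K^{\otimes n}$ and $k\in\K$. The \textit{creation operator} $a^*(h)$
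is its adjoint.

\medskip\noindent
The map $a(h)\varphi$ is again intertwining because $\om$ is invariant.
Since the sets $F[n]$ are finite, $a(h)$ and $a^*(h)$ are bounded on each
level. All operator identities below are meant on the algebraic sum of the
levels, which is dense and invariant.

\noindent
We shall work in an orthonormal basis $(e_j)_{j\in J}$ of $\K$, and put
$a_j=a(e_j)$. A \textit{colored structure} on $U$ is a pair $x=(s,c)$ with
$s\in F[U]$ and $c:U\to J$. A vector on level $n$ is given by its coordinates
$\varphi(s,c)=\langle e_{c(0)}\otimes\dots\otimes e_{c(n-1)},\varphi(s)\rangle$.
The intertwining property says that $\varphi(x)$ depends only on the
isomorphism class of $x$, so we may evaluate $\varphi$ on colored structures
on any set with $n$ points. In these terms
\begin{equation}\label{eq.coord}
\langle\varphi,\psi\rangle=\frac1{n!}\sum_{x\text{ on }n}
\overline{\varphi(x)}\,\psi(x),\qquad
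(a_i\varphi)(s,c)=\sum_{t\in F[U+\{*\}]}\om(s,t)\,\varphi(t,c_i),
\end{equation}
where $c_i$ extends $c$ by giving $*$ the color $i$.

\section{The Species of Marked Directed Graphs}\label{sec.graphs}

Fix numbers $\gamma_0,\gamma_1,\ldots\geq0$ and put
$m_k=\max(1,\lceil\gamma_k\rceil)$. A \textit{marked subset} of $U$ is a pair
$\tau=(S,r)$ with $S\subseteq U$ and $r\in\{1,\dots,m_{|S|}\}$. Let $T[U]$ be
the set of these pairs, and let $w(\tau)=(\gamma_{|S|}/m_{|S|})^{1/2}\in[0,1]$.
Then
\begin{equation}\label{eq.total}
\sum_{\tau\in T[U]}w(\tau)^2=\sum_{S\subseteq U}\gamma_{|S|}.
\end{equation}
The marks $r$ serve only to keep $w$ bounded. On a first reading one can take
all $m_k=1$ and forget them.

\definition
The species of \textit{marked directed graphs} is
\[
\D[U]=\{\,g:U\to T[U]\,\},
\]
where a bijection relabels vertices and subsets and leaves the marks alone.
If $g(u)=(S,r)$, we draw an arrow from $u$ to every point of $S$. A
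\textit{source} is a vertex at which no arrow ends, not even a loop.

\medskip\noindent
If $u$ is a source of $g$, restricting $g$ to $U\setminus\{u\}$ gives a graph
$g-u\in\D[U\setminus\{u\}]$. If $\tau\in T[U]$, extending $g$ by
$*\mapsto\tau$ gives a graph $g+\tau\in\D[U+\{*\}]$. Each graph on $U+\{*\}$
in which $*$ is a source equals $g+\tau$ for exactly one pair $(g,\tau)$. We
define the weight by
\[
\om(g,g+\tau)=w(\tau),\qquad \om=0\ \text{ on all other pairs}.
\]
It is invariant under relabelling and takes values in $[0,1]$.

\noindent
For a colored graph $x=(g,c)$ we write $x+_i\tau=(g+\tau,c_i)$ and
$w_u(x)=w(g(u))$. The set of sources of color $j$ is denoted by $R_j(x)$, and
$x-u$ is $g-u$ with the restricted coloring.

\begin{lemma}\label{lem.ops}
For every colored graph $x$ on $U$,
\[
(a_i\varphi)(x)=\sum_{\tau\in T[U]}w(\tau)\,\varphi(x+_i\tau),\qquad
(a_j^*\psi)(x)=\sum_{u\in R_j(x)}w_u(x)\,\psi(x-u).
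\]
\end{lemma}

\noindent\textit{Proof.}
The first formula is (\ref{eq.coord}). For the second, let $\psi$ be on level
$n$, and let $\varphi$ be the indicator function of one isomorphism class of
colored graphs on $n+1$. Substituting $y=x+_j\tau$ in the finite sum
$\langle a_j\varphi,\psi\rangle$ gives
\[
\langle\varphi,a_j^*\psi\rangle
=\frac1{n!}\sum_{x\text{ on }n}\ \sum_{\tau\in T[n]}
w(\tau)\,\overline{\varphi(x+_j\tau)}\,\psi(x)
=\frac1{n!}\sum_{y:\ n\in R_j(y)}\overline{\varphi(y)}\,w_n(y)\,\psi(y-n).
\]
By relabelling, the last sum is unchanged if the vertex $n$ is replaced by
any other $u\in n+1$. The average over these $n+1$ vertices is
\[
\langle\varphi,a_j^*\psi\rangle
=\frac1{(n+1)!}\sum_{y\text{ on }n+1}\overline{\varphi(y)}
\sum_{u\in R_j(y)}w_u(y)\,\psi(y-u).
\]
Both $(a_j^*\psi)(y)$ and the inner sum are constant on the chosen class, so
they are equal there.
\qed

\section{Commutation Relations}\label{sec.comm}

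\begin{theorem}\label{th.main}
Let $f(z)=\sum_{p\geq0}b_pz^p$ have nonnegative coefficients and infinite
radius of convergence. More generally, let $f:\N\to\R$ be any function of the
form
\begin{equation}\label{eq.newton}
f(n)=\sum_{k=0}^n\binom nk\gamma_k,\qquad\gamma_k\geq0.
\end{equation}
Then there are a species $F$, with one structure on $\emptyset$ and at least
one on every finite set, and a weight with values in $[0,1]$, such that for
every Hilbert space $\K$ the operators on $\G_F(\K)$ satisfy
\[
[a(h_1),a^*(h_2)]=\langle h_1,h_2\rangle\,f(N),\qquad [N,a^*(h)]=a^*(h).
\]
\end{theorem}

\noindent\textit{Proof.}
We first bring a power series into the form (\ref{eq.newton}). Let
$\sigma(p,k)$ be the number of surjections $p\to k$. Sorting the maps
$p\to n$ by their image gives $n^p=\sum_{k=0}^n\binom nk\sigma(p,k)$. Hence
(\ref{eq.newton}) holds with $\gamma_k=\sum_pb_p\,\sigma(p,k)$, and
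$0\leq\gamma_k\leq f(k)<\infty$.

\noindent
Take $F=\D$ and $\om$ as in Section \ref{sec.graphs}. The set $\D[U]$ is
never empty, and $\D[\emptyset]$ consists of the empty map. The relation
$[N,a^*(h)]=a^*(h)$ holds because $a^*(h)$ raises the level by one. We can
choose the basis so that $h_1$ and $h_2$ lie in the span of at most two basis
vectors. By sesquilinearity it is then enough to compute $[a_i,a_j^*]$.

\noindent
Let $\varphi$ be on level $n$, let $x$ be a colored graph on a set $U$ with
$n$ points, and let $\tau\in T[U]$. The sources of $x+_i\tau$ are of two
kinds:
\begin{enumerate}
\item the new vertex $*$. It has color $i$ and weight $w(\tau)$, and deleting
it returns $x$;
\item the sources $u$ of $x$ which the new arrows miss, that is, those with
$\tau\in T[U\setminus\{u\}]$. They keep their color and their weight
$w_u(x)$, and $(x+_i\tau)-u=(x-u)+_i\tau$.
\end{enumerate}
Therefore, by Lemma \ref{lem.ops},
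\begin{align*}
(a_ia_j^*\varphi)(x)
&=\sum_{\tau\in T[U]}w(\tau)\,(a_j^*\varphi)(x+_i\tau)\\
&=\delta_{ij}\sum_{\tau\in T[U]}w(\tau)^2\,\varphi(x)
+\sum_{u\in R_j(x)}w_u(x)\sum_{\tau\in T[U\setminus\{u\}]}
w(\tau)\,\varphi\bigl((x-u)+_i\tau\bigr)\\
&=\delta_{ij}\,f(n)\,\varphi(x)+(a_j^*a_i\varphi)(x),
\end{align*}
where the first term was evaluated by (\ref{eq.total}) and (\ref{eq.newton}).
\qed

\remark
The numbers in (\ref{eq.newton}) are the finite differences
$\gamma_k=(\Delta^kf)(0)$, where $(\Delta f)(n)=f(n+1)-f(n)$. For a
polynomial they vanish beyond the degree, so the weight is bounded even if
all $m_k$ are set equal to $1$. Thus the ordinary species of directed graphs,
with loops allowed, serves for all polynomials in the theorem.

\subsection{Examples}

\noindent\textbf{1) Forests.} For $f(n)=n+c$ with $c>0$ the only nonzero
differences are $\gamma_0=c$ and $\gamma_1=1$. A new vertex either starts a
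new tree or is attached as a leaf, so the graphs reached from the vacuum are
rooted forests.

\medskip\noindent\textbf{2) Quadratic polynomials.} The polynomial $n^2+n+1$
from the introduction has $(\gamma_0,\gamma_1,\gamma_2)=(1,2,2)$. The choice
$(1,0,2)$ gives $n^2-n+1$, so the theorem also covers some polynomials with a
negative coefficient.

\medskip\noindent\textbf{3) Exponentials.} For $f(n)=t^n$ with $t\geq1$ we
have $\gamma_k=(t-1)^k$. This gives a graph model for the relation
$[a_i,a_j^*]=\delta_{ij}t^N$ of \cite{Boz,Bli}.

\end{document}
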